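\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\title[De Rham theorems for $L^p$ cohomology]{A short proof of the de Rham theorems for $L^p$ cohomology of subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Valette proved that the $L^p$ cohomology of a bounded subanalytic submanifold of $\R^n$ is its singular cohomology when $p$ is close to $1$. He also proved that, if the frontier has codimension at least two, it is the top perversity intersection cohomology of the closure when $p$ is large. We give a short proof of both theorems, the cases $p=1$ and $p=\infty$ included. All the Lipschitz geometry that is needed is derived here from cell decomposition and the preparation theorem. The main simplification is an elementary proof of the regular vector theorem, which treats one graph at a time.
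\end{abstract}

\maketitle

\section{Introduction}

For spaces with conical singularities or horns, the relation between $L^p$ forms and intersection homology \cite{gm} goes back to J. Cheeger \cite{ch} and B. Youssin \cite{y}. Their computations start from an explicit model of the metric, which a general subanalytic set does not come with. G. Valette overcame this difficulty for $p=\infty$ in \cite{vinf} and for $p=1$ in \cite{v1}, and L. Shartser treated normal semialgebraic sets for $p$ large \cite{sh}. The general de Rham theorems, for $p$ close to $1$ and for $p$ large, were established in \cite{vp}. They are Theorems \ref{thm_small} and \ref{thm_large} below.

The proof in \cite{vp} rests on a Lipschitz conic structure theorem, which is also the tool used in later work \cite{vhodge,vsob} (see \cite{vbook} for a recent account). Behind it stands the following ``regular vector theorem'', in which \emph{definable} means globally subanalytic.

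\begin{thm}[Valette \cite{vlt}]\label{thm_reg}
Let $Z\subset\R^n$, $n\ge1$, be definable and nowhere dense. There is a definable bi-Lipschitz homeomorphism of $\R^n$ that sends $Z$ into the union of the graphs of finitely many definable Lipschitz functions $\zeta_1\le\dots\le\zeta_l$ on $\R^{n-1}$.
\end{thm}

The purpose of this article is to shorten the whole route to the de Rham theorems, the proof of Theorem \ref{thm_reg} included. We keep Valette's general plan: straighten the set, lift a contraction from $\R^{n-1}$ to $\R^n$, and integrate forms along it. None of his results is assumed. There are three simplifications.

The first concerns Theorem \ref{thm_reg}. The known proof \cite{vlt,vreg} constructs a ``regular system of hypersurfaces'' whose directions lie in a prescribed ball. It deals with all the sheets of $Z$ at once, in four steps, and has to find directions that are regular for many sheets simultaneously. We observe that the sets which have such a system for \emph{every} ball form a class stable under finite unions. This leaves the case of a single graph, which is settled by the sign of one directional derivative.

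Secondly, we do not construct a conic structure, and our contractions need not respect the distance to the base point. The version of Theorem \ref{thm_reg} that preserves a coordinate, obtained in \cite{vinf} by working over Puiseux series, is therefore not needed. The induction directly gives two-sided power bounds, with an exponent that does not depend on the base point. This replaces the uses made in \cite{vp} of \L ojasiewicz's inequality and of generic bi-Lipschitz triviality.

Thirdly, we only pull back closed smooth forms, and we only regularize one primitive at a time. Stratified forms and their Stokes formula play no role. The case of $p$ close to $1$ ends with a Mayer--Vietoris argument, and the $L^\infty$ theorem of \cite{vinf}, which is an ingredient in \cite{vp}, comes out as a special case.

\subsection*{Organization of the article}
Section \ref{sect_frame} lists the classical facts that we use and states the theorems. Section \ref{sect_lip} contains the proof of Theorem \ref{thm_reg} and the construction of the contractions. Two Poincar\'e lemmas are deduced in section \ref{sect_prim}, and the de Rham theorems follow in section \ref{sect_proof}.

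\section{Framework and main results}\label{sect_frame}

\subsection{Some notations}
We write $\cl(A)$, $\inte(A)$ and $\pa A$ for the closure, interior and topological boundary of $A\subset\R^n$, and we put $\delta A=\cl(A)\setminus A$. Points of $\R^n$ are written $q=(x,y)\in\R^{n-1}\times\R$. The graph of $f$ is $\Gamma_f$. The relation $f\lesssim g$ means $f\le Cg$ for some constant $C$, and $f\sim g$ means $f\lesssim g\lesssim f$. If $f$ is $L$-Lipschitz then, with constants depending only on $L$,
\begin{equation}\label{eq_graph}
|(x,f(x))-(\bar x,\bar y)|\sim|x-\bar x|+|\bar y-f(\bar x)|.
\end{equation}

Throughout, $M$ is a bounded subanalytic $C^\infty$ submanifold of $\R^n$, not necessarily orientable. We set $X=\cl(M)$ and $m=\dim M$, and we leave aside the trivial case $m=0$. Since $M$ is locally closed, $\delta M$ is compact.

\subsection{The subanalytic category}
The definable sets form an o-minimal structure that contains all bounded subanalytic sets \cite{dm}. We use $C^1$ cell decomposition and its usual consequences: a definable set has a nowhere dense boundary and finitely many connected components, all definable, and a bounded definable manifold has finite volume. We also need the following weak form of the preparation theorem.

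\begin{thm}[Parusi\'nski \cite{par}, Lion--Rolin \cite{lr}]\label{thm_prep}
Let $f$ be a definable function on an open set $U\subset\R^n$. Up to a nowhere dense definable set, $U$ is a finite union of open cells
$$C=\{(x,y):x\in D,\ c_1(x)<y<c_2(x)\}$$
(with $c_1\equiv-\infty$ and $c_2\equiv+\infty$ allowed) on each of which either $f\equiv0$ or $|f|\sim a(x)|y-\theta(x)|^\alpha$. Here $\alpha\in\Q$, the functions $a>0$ and $\theta$ are definable and $C^1$ on $D$, and $\Gamma_\theta\cap C=\emptyset$.
\end{thm}

\subsection{$L^p$ cohomology}
We give $M$ the metric induced by $\R^n$, and write $|\omega|_p$ for the $L^p$ norm of a form, $1\le p\le\infty$. Let $\Omega^\bullet(M)$ be the complex of $C^\infty$ forms. Those $\omega$ for which $|\omega|_p$ and $|d\omega|_p$ are finite form a subcomplex $\Omega_p^\bullet(M)$, whose cohomology is denoted $H^j_p(M)$.

\subsection{Intersection homology}\label{sect_ih}
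Coefficients are real. Suppose that $\dim\delta M\le m-2$. A Whitney stratification with top stratum $M$ then makes $X$ a stratified pseudomanifold. We denote by $I^0H^j(X)$ and $I^\bt H^j(X)$ the duals of its intersection homology groups in the zero and top perversities.

The \emph{normalization} of $X$ is a compact polyhedron $\hat X$ with a continuous finite-to-one map $\mu:\hat X\to X$. This map is a homeomorphism above $M$, and every point of $\hat X$ has a basis of neighborhoods that meet $\mu^{-1}(M)$ in a nonempty connected set. Normalization preserves intersection homology, and the top perversity groups of $\hat X$ are its ordinary homology groups (\cite[\S4]{gm}, see also \cite[\S5.1]{fr}). Thus
\begin{equation}\label{eq_norm}
I^\bt H^j(X)\simeq H^j(\hat X).
\end{equation}

\subsection{The de Rham theorems}
The following are Theorems 2.9 and 2.10 of \cite{vp}. They are proved in section \ref{sect_proof}.

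\begin{thm}\label{thm_small}
There is $p_0>1$ such that, for all $p\in[1,p_0)$ and all $j$, integration on simplices induces an isomorphism $H^j_p(M)\simeq H^j(M)$.
\end{thm}

\begin{thm}\label{thm_large}
Assume that $\dim\delta M\le m-2$. There is $p_1<\infty$ such that $H^j_p(M)\simeq I^\bt H^j(X)$ for all $p\in(p_1,\infty]$ and all $j$.
\end{thm}

The duality statements of \cite{vp} follow in the same way as there.

\begin{cor}
Assume that $M$ is oriented and $\dim\delta M\le m-2$. Let $p$ be close enough to $1$ and let $\frac1p+\frac1{p'}=1$. Then $H^j_p(M)\simeq H^{m-j}_{p'}(M)$ whenever $H^j(M)\simeq I^0H^j(X)$, and in particular for $j<m-\dim\delta M-1$.
\end{cor}

\begin{proof}
Combine the two theorems with the duality $I^0H^j(X)\simeq I^\bt H^{m-j}(X)$ of \cite{gm}. In the stated range of $j$, the $0$-allowable chains of dimension at most $j+1$ are the chains of $M$.
\end{proof}

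\section{Lipschitz properties of definable sets and functions}\label{sect_lip}

\subsection{Sweeps}
We recast the regular systems of \cite{vlt} in terms of the regions that lie below the hypersurfaces.

Call $v\in\R^n$ \emph{admissible} for a closed set $E\subset\R^n$ if $E-sw\subset E$ for all $s\ge0$ and all $w$ in some neighborhood of $v$. This is an open condition on $v$. A vector that is admissible for two sets is admissible for their union and their intersection.

\begin{dfn}
A \emph{sweep} of $\R^n$ is a chain of closed definable sets
$$\emptyset=E_0\subset E_1\subset\dots\subset E_l=\R^n,$$
together with vectors $v_1,\dots,v_l$, its \emph{directions}, such that $v_k$ is admissible for both $E_{k-1}$ and $E_k$. Its \emph{slabs} are the open sets $G_k=\inte(E_k)\setminus E_{k-1}$, which may be empty.
\end{dfn}

There are two ways to subdivide a slab $G_k$.

\smallskip
\noindent\emph{Insertion.} Let $(F_i)$ be another sweep, whose directions are all admissible for $E_{k-1}$ and $E_k$. Pass from $E_{k-1}$ to $E_k$ through the sets $E_{k-1}\cup(E_k\cap F_i)$, using the directions of $(F_i)$. This gives a sweep in which $G_k$ is replaced by its intersections with the slabs of $(F_i)$.

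\smallskip
\noindent\emph{Cutting.} Let $P\subset G_k$ be open and definable. Assume that, for all $w$ near $v_k$, every segment $[q,q-sw]\subset G_k$ with $q\in P$ and $s\ge0$ lies in $P$. A ray issued from $P$ in the direction $-w$ stays in $\inte(E_k)$. It therefore stays in $P$ until it enters $E_{k-1}$, which it then never leaves. Hence $v_k$ is admissible for $E_{k-1}\cup\cl(P)$. Adding this set to the chain replaces $G_k$ with $G_k\cap\inte(\cl(P))$ and $G_k\setminus\cl(P)$, both with direction $v_k$.

\smallskip
A connected component of $G_k$ can always serve as $P$. The slabs of a sweep can thus be split into their components without introducing new directions.

\begin{pro}\label{pro_sweep}
Let $Z\subset\R^n$ be definable and nowhere dense. For every nonempty open set $B\subset\R^n$, there is a sweep with directions in $B$ whose slabs do not meet $Z$.
\end{pro}

\begin{proof}
If the statement holds for $Z_1$ and $Z_2$, then it holds for $Z_1\cup Z_2$. Indeed, take a sweep $(E_k)$ for $Z_1$ and $B$. For each $k$, the vectors of $B$ that are admissible for $E_{k-1}$ and $E_k$ form a nonempty open set $B_k$. It suffices to insert in $G_k$ a sweep for $Z_2$ and $B_k$.

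We now argue by induction on $n$, the case $n=0$ being trivial. Decompose $Z$ into $C^1$ cells, and split those of dimension $n-1$ according to which coordinate of the normal vector has the largest modulus. Decompose each piece again, with that coordinate placed last. By the first paragraph, we are left with two cases: either $\dim Z\le n-2$, or $Z$ is the graph of a $C^1$ function $\eta$ with bounded derivative on an open set $D\subset\R^{n-1}$.

Pick $(u_0,s_0)\in B$. Take $\ep>0$ and an open ball $B'$ centered at $u_0$ such that $B'\times[s_0-\ep,s_0+\ep]\subset B$. A sweep $(E_k)$ of $\R^{n-1}$ with directions $u_k\in B'$ lifts to a sweep $(E_k\times\R)$ with directions $(u_k,s_k)\in B$, where each $s_k\in[s_0-\ep,s_0+\ep]$ can be chosen freely. In the first case, it is enough to lift a sweep whose slabs miss the projection of $Z$.

In the second case, shrink $B'$ so that $|d_x\eta(u-u_0)|\le\ep/2$ for all $x\in D$ and $u\in B'$, and set
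$$D_+=\{x\in D:d_x\eta(u_0)\le s_0\},\qquad D_-=D\setminus D_+.$$
Lift a sweep of $\R^{n-1}$ with directions in $B'$, whose slabs $G_k$ are connected and miss $\pa D_+\cup\pa D_-$. If $G_k$ misses $D$, then $G_k\times\R$ misses $Z$. Otherwise $G_k\subset D_\pm$ for one choice of the sign, and we take $s_k=s_0\pm\ep$. For $(u,s)$ near $(u_k,s_k)$ we then have
$$\pm\big(s-d_x\eta(u)\big)>0\quad\text{for all }x\in G_k.$$
So the function $\pm(y-\eta(x))$ decreases on $G_k\times\R$ in the direction $-(u,s)$. We may therefore cut this slab, taking for $P$ the set where this function is negative. The two new slabs lie on either side of $Z$.
\end{proof}

\subsection{Straightening a sweep}
The passage from a sweep to a homeomorphism is as in \cite{vlt}. Suppose that $v$ is admissible for a closed set $E\ne\emptyset,\R^n$. Then $v\ne0$, and there is an open cone $\Lambda\ni v$ such that $q-\Lambda\subset E$ if $q\in E$, while $q+\Lambda$ misses $E$ if $q\notin E$. It follows that
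\begin{equation}\label{eq_sub}
E=\{z+sv:z\in v^\perp,\ s\le\phi(z)\}\quad\text{with }\phi:v^\perp\to\R\text{ Lipschitz}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
We may assume $Z\ne\emptyset$. Take a sweep whose slabs miss $Z$, and let $E_1\subset\dots\subset E_l$ now denote its terms other than $\emptyset$ and $\R^n$. A point of $Z$ lies on the boundary of the first term that contains it, so $Z\subset\bigcup_k\pa E_k$. It suffices to construct, for $k=1,\dots,l$, a definable bi-Lipschitz homeomorphism $g_k$ of $\R^n$ such that
$$g_k^{-1}(E_i)=\{y\le\zeta_i(x)\}\quad\text{for }i\le k,$$
with $\zeta_i$ Lipschitz. Then $g_l^{-1}$ is the required map.

By (\ref{eq_sub}) we can take $g_1$ linear. Given $g_k$, the map $\gamma(x)=g_k(x,\zeta_k(x))$ is a bi-Lipschitz parametrization of $\pa E_k$. Let $v$ be admissible for $E_k$ and $E_{k+1}$. Put $g_{k+1}=g_k$ on $\{y\le\zeta_k(x)\}$ and
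$$g_{k+1}(x,\zeta_k(x)+s)=\gamma(x)+sv\quad\text{for }s\ge0.$$
By (\ref{eq_sub}), this formula is a bi-Lipschitz map of $\{y\ge\zeta_k(x)\}$ onto $\R^n\setminus\inte(E_k)$. A map that is Lipschitz on each of two closed sets covering $\R^n$ is Lipschitz, so $g_{k+1}$ is bi-Lipschitz. Finally, (\ref{eq_sub}) for $E_{k+1}$ shows that $\gamma(x)+sv\in E_{k+1}$ if and only if $s\le\sigma(x)$, for some Lipschitz function $\sigma\ge0$. We set $\zeta_{k+1}=\zeta_k+\sigma$.
\end{proof}

Given Lipschitz functions $\zeta_1\le\dots\le\zeta_l$ on $\R^{n-1}$, we call \emph{bands} the connected components of the complement of their graphs. Put $\zeta_0=-\infty$ and $\zeta_{l+1}=+\infty$. A band has the form $\{x\in D,\ \zeta_i(x)<y<\zeta_{i+1}(x)\}$, where its \emph{base} $D$ is a component of the open set $\{\zeta_i<\zeta_{i+1}\}$.

\begin{cor}[Kurdyka \cite{k}]\label{cor_k}
A definable set $A\subset\R^n$ is a finite union of definable sets in each of which any two points $q,\bar q$ are joined by a path of length $\lesssim|q-\bar q|$.
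\end{cor}

\begin{proof}
By Theorem \ref{thm_reg} applied to $\pa A$, we may assume that $A$ is the part of a Lipschitz graph, or of a band, that lies above a definable set $D$. By induction on $n$, we may assume that $D$ has the stated property. Above $D$, every point of $A$ lies on a graph contained in $A$, with a uniform Lipschitz constant: use a convex combination or a translate of the $\zeta_i$. Follow this graph above a path in $D$, then move vertically.
\end{proof}

\subsection{Functions and distances}
The form given by Theorem \ref{thm_prep} does not survive a bi-Lipschitz change of coordinates, whereas distances do, up to constants. The next two lemmas exploit this, following \cite{vlt} and \cite[\S2.2]{vinf}.

Call a nonnegative definable function on a subset of $\R^n$ \emph{piecewise monomial} if, up to a nowhere dense definable set, its domain is a finite union of definable sets on each of which it is either zero or $\sim\prod_i\dist(\cdot,W_i)^{\alpha_i}$. Here the product is finite, $\alpha_i\in\Q$, and the $W_i$ are nonempty, definable and nowhere dense. This class is stable under products, under rational powers of positive functions, and under sums, since $f+g\sim\max(f,g)$.

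\begin{lem}\label{lem_mono}
Every nonnegative definable function is piecewise monomial.
\end{lem}

\begin{proof}
The case $n=0$ is trivial. By induction on $n$, the lemma holds for functions that do not depend on one of the coordinates, with cylinders as sets $W_i$. By Theorem \ref{thm_prep}, it remains to treat $|y-\theta(x)|$ on $D\times\R$, where $\theta$ is $C^1$ on an open set $D$ that we are free to subdivide.

Suppose first that $d\theta$ is bounded. Then $\theta$ is Lipschitz on each of the pieces $D'$ of $D$ given by Corollary \ref{cor_k}. By (\ref{eq_graph}), $|y-\theta(x)|\sim\dist(q,\Gamma_{\theta|D'})$ on $D'\times\R$.

Otherwise, after subdividing $D$ and permuting coordinates, we may assume that $|\pa_1\theta|\ge\max(1,|\pa_i\theta|)$ for all $i$, and that lines parallel to the $x_1$-axis meet $D$ in intervals. Write $x=(x_1,u)$. Then $\Gamma_\theta$ is also a graph $x_1=\psi(u,y)$ over an open set $D^*$, and $d\psi$ is bounded. Applying Theorem \ref{thm_prep} to $\pa_y\psi$ and subdividing again, we may assume that $D^*$ is a cell $c_1(u)<y<c_2(u)$ on which $|\pa_y\psi|\sim b(u)|y-c_0(u)|^\beta$.

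On the set where $|y-\theta(x)|\ge\frac12|\theta(x)-c_i(u)|$ for one of the finite functions among $c_0,c_1,c_2$, we have
$$|y-\theta(x)|\sim|y-c_i(u)|+|\theta(x)-c_i(u)|,$$
and each summand omits a coordinate. Outside these sets, the segment from $(u,\theta(x))$ to $(u,y)$ lies in $D^*$, and $|\pa_y\psi|$ varies on it by a bounded factor. As $x_1=\psi(u,\theta(x))$, the mean value theorem gives
$$|y-\theta(x)|\sim|x_1-\psi(u,y)|\cdot|\pa_y\psi(u,y)|^{-1}.$$
The first factor is covered by the case of a bounded derivative, and the second does not depend on $x_1$.
\end{proof}

\begin{lem}\label{lem_form}
Let $\A$ be a finite family of definable subsets of $\R^n$, $n\ge1$, and let $\Xi$ be a finite family of definable functions $\R^n\to[0,\infty)$. After a definable bi-Lipschitz change of coordinates, there are definable Lipschitz functions $\eta_1\le\dots\le\eta_l$ on $\R^{n-1}$ each of whose bands $G$ has the following properties.
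\begin{enumerate}[(i)]
\item Each $A\in\A$ contains $G$ or misses it.
\item There is a definable Lipschitz function $\theta$ on $\R^{n-1}$, with $\Gamma_\theta\cap G=\emptyset$, such that on $G$ each $\xi\in\Xi$ is zero or satisfies
\begin{equation}\label{eq_form}
\xi(x,y)\sim a(x)|y-\theta(x)|^\alpha,
\end{equation}
where $\alpha\in\Q$ and $a$ is definable, continuous and positive on the base of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_mono} to each $\xi$. Let $Z$ be the union of the resulting sets $W$, the discarded nowhere dense sets, the boundaries of the pieces, and the boundaries of the members of $\A$. By Theorem \ref{thm_reg}, we may assume that $Z\subset\bigcup_i\Gamma_{\zeta_i}$ with $\zeta_i$ Lipschitz and ordered. Put $b_{i,W}(x)=\dist((x,\zeta_i(x)),W)$. Let $\eta_1\le\dots\le\eta_l$ be the pointwise increasing rearrangement of the Lipschitz functions
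$$\zeta_i,\qquad\tfrac12(\zeta_i+\zeta_k),\qquad\zeta_i\pm b_{i,W}.$$

A band $G$ is connected and misses $Z$. So (i) holds, and on $G$ each $\xi$ is zero or equivalent to a single product of powers of distances. Since $G$ misses the graphs of the half-sums, one index $i$ minimizes $|y-\zeta_i(x)|$ on the whole of $G$. Put $\theta=\zeta_i$. As $W\subset\bigcup_k\Gamma_{\zeta_k}$, we have $\dist(q,W)\gtrsim|y-\theta(x)|$ on $G$. The triangle inequality then gives
$$\dist(q,W)\sim\max\big(|y-\theta(x)|,\,b_{i,W}(x)\big).$$
The two terms are never equal on $G$, so one of them is larger throughout. If it is $b_{i,W}$, then this continuous function is positive on the base. Taking products gives (ii).
\end{proof}

\subsection{Contractions}
The next theorem takes the place of the Lipschitz conic structure. The affine lifting between graphs, and the idea of carrying a family of functions through the induction, come from \cite{vinf,vp}. Power bounds of a similar kind appear in \cite{sh,vsob}. We say that a function is \emph{small at $q_0$} if it is continuous at $q_0$ and vanishes there.

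\begin{thm}\label{thm_contr}
Let $\A$ be a finite family of definable subsets of $\R^n$, and let $\Xi$ be a finite family of definable functions $\R^n\to[0,\infty)$. There is $N\ge1$ with the following property. Every $q_0\in\R^n$ has an open neighborhood $V$ and a Lipschitz map $(0,1]\times V\to\R^n$, $(t,q)\mapsto r_t(q)$, such that $r_1=Id$, $r_t(q_0)=q_0$, and:
\begin{enumerate}[(1)]
\item for $A\in\A$, we have $r_t(q)\in A$ if and only if $q\in A$;
\item $t^N|q-\bar q|\lesssim|r_t(q)-r_t(\bar q)|\lesssim t^{1/N}|q-\bar q|$;
\item $t^N\xi(q)\lesssim\xi(r_t(q))\lesssim t^{1/N}\xi(q)$ for each $\xi\in\Xi$ that is small at $q_0$.
\end{enumerate}
The constants may depend on $q_0$, but not on $t\in(0,1]$ or $q,\bar q\in V$.
\end{thm}

By (2), shrinking $V$ confines all the sets $r_t(V)$ to any prescribed neighborhood of $q_0$. We use this freely.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The statement is invariant under definable bi-Lipschitz changes of coordinates, so we may assume that the conclusion of Lemma \ref{lem_form} holds.

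\smallskip
\noindent{\bf Step 1.} \emph{The data on $\R^{n-1}$.} Let $\A'$ consist of the sets $\{x:(x,\eta_i(x))\in A\}$, $A\in\A$. Let $\Xi'$ consist of the following functions:
\begin{itemize}
\item all the $\eta_{i+1}-\eta_i$, $\xi(x,\eta_i(x))$ and $|\eta_i-\theta|$, where $\xi\in\Xi$ and $\theta$ is attached to some band;
\item for each band between two finite functions $\eta_i,\eta_{i+1}$ and each $\xi$ that satisfies (\ref{eq_form}) on it, the two functions given on the base by
$$\xi_0=\min(1,a|\eta_i-\theta|^\alpha),\qquad\xi_1=\min(1,a|\eta_{i+1}-\theta|^\alpha)$$
and by $0$ elsewhere (with $0^0=1$, and $0^\alpha=\infty$ if $\alpha<0$).
\end{itemize}
These data do not depend on $q_0$. Let $N'$ be the exponent that the induction hypothesis gives for them. Choose $N\ge N'$ such that $N\ge N'\max(\alpha,1/\alpha)$ for every positive exponent $\alpha$ occurring in (\ref{eq_form}).

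\smallskip
\noindent{\bf Step 2.} \emph{The lifting.} Fix $q_0=(x_0,y_0)$. If $q_0$ lies in a band, then (\ref{eq_form}) shows that every $\xi\in\Xi$ which is small at $q_0$ is zero on that band. In this case $r_t(q)=q_0+t(q-q_0)$ works.

Otherwise, let $\eta_k,\dots,\eta_{k'}$ be the functions whose graphs contain $q_0$. Let $r'_t:V'\to\R^{n-1}$ be the contraction at $x_0$ for $\A'$ and $\Xi'$. The set $V'\times\R$ is covered by the graphs of the uniformly Lipschitz functions
$$f=(1-\nu)\eta_i+\nu\eta_{i+1},\qquad f=\eta_{k'}+s,\qquad f=\eta_k-s,$$
where $k\le i<k'$, $0\le\nu\le1$ and $s\ge0$. Let $f_t=f$ in the first case. In the other two, let $f_t$ be obtained by replacing $s$ with $ts$. Define
\begin{equation}\label{eq_lift}
r_t(x,f(x))=\big(r'_t(x),f_t(r'_t(x))\big).
\end{equation}

For $k\le i<k'$ the width $w_i=\eta_{i+1}-\eta_i$ is small at $x_0$, so it satisfies (3) for $r'$. In particular, it vanishes at $x$ if and only if it vanishes at $r'_t(x)$. Hence $r_t$ is well defined. It maps the vertical line above $x$ onto the one above $r'_t(x)$ by an increasing piecewise affine map. The slopes of this map are $t$ and the ratios $w_i(r'_t(x))/w_i(x)$ with $w_i(x)\neq 0$. So (2) holds for two points on the same vertical line.

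For arbitrary points $q=(x,f(x))$ and $\bar q=(\bar x,\bar y)$, put $q^*=(\bar x,f(\bar x))$. Applying (\ref{eq_graph}) to $f$ and to $f_t$ gives
\begin{align*}
|q-\bar q|&\sim|x-\bar x|+|q^*-\bar q|,\\
|r_t(q)-r_t(\bar q)|&\sim|r'_t(x)-r'_t(\bar x)|+|r_t(q^*)-r_t(\bar q)|,
\end{align*}
and (2) follows. By (\ref{eq_lift}), $r$ is also Lipschitz in $t$, uniformly on bounded sets.

Take $V$ so small that the trajectories $t\mapsto r_t(q)$, $q\in V$, meet no graph other than those of $\eta_k,\dots,\eta_{k'}$. A trajectory that starts on one of these graphs stays on it. Any other trajectory avoids them all, and so stays in one band. Property (1) now follows from (i) of Lemma \ref{lem_form} and the choice of $\A'$.

\smallskip
\noindent{\bf Step 3.} \emph{Proof of (3).} Let $\xi\in\Xi$ be small at $q_0$. On $\Gamma_{\eta_i}$, $k\le i\le k'$, the estimate is the induction hypothesis for $\xi(x,\eta_i(x))$. It remains to consider a band $G$ whose closure contains $q_0$ and on which (\ref{eq_form}) holds. Let $D$ be its base.

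Suppose that $G$ lies between $\eta_i$ and $\eta_{i+1}$, with $k\le i<k'$. Then $x_0\notin D$, and the segment of $G$ above $x\in D$ shrinks to $q_0$ as $x\to x_0$. Letting $y$ tend to the ends of this segment in (\ref{eq_form}), we see that $\xi_0$ and $\xi_1$ are small at $x_0$. In particular, the truncation at $1$ has no effect near $x_0$. If $\alpha=0$, then $\xi\sim\xi_0$ and we are done. If $\alpha\ne0$, we use that $|y-\theta(x)|$ is affine on the segment. At the point with parameter $\nu$, this gives
$$\xi\sim\Big((1-\nu)\,\xi_0(x)^{1/\alpha}+\nu\,\xi_1(x)^{1/\alpha}\Big)^\alpha .$$
Whatever the sign of $\alpha$, this power mean is nondecreasing and homogeneous of degree one in $(\xi_0,\xi_1)$. Since $r_t$ preserves $\nu$, the estimate (3) for $\xi_0$ and $\xi_1$ implies (3) for $\xi$.

Suppose now that $G$ lies just above $\eta_{k'}$; the band just below $\eta_k$ is treated symmetrically. Then $x_0\in D$, so $a\sim1$ near $x_0$. As $\xi$ is small at $q_0$, we must have $\alpha>0$ and $\theta(x_0)=y_0$. Since $G$ is connected and misses $\Gamma_\theta$, it lies above $\Gamma_\theta$. Hence
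$$\xi(x,\eta_{k'}(x)+s)\sim\big(s+|\eta_{k'}-\theta|(x)\big)^\alpha .$$
The map $r_t$ multiplies $s$ by $t$, and $|\eta_{k'}-\theta|\in\Xi'$ is small at $x_0$. By the choice of $N$, this gives (3).
\end{proof}

\section{Primitives of $L^p$ forms}\label{sect_prim}

\subsection{Nonsmooth forms}
Here $U$ is a $C^\infty$ submanifold of $\R^n$, and $d$ is taken in the sense of distributions. The pull-back of a closed smooth form by a locally Lipschitz map is locally bounded and closed. To see this, mollify the map in local charts: the derivatives converge boundedly and almost everywhere.

\begin{lem}\label{lem_hom}
Let $\omega_t+dt\wedge\beta_t$ be a locally bounded closed form on $(0,\infty)\times U$, where $\omega_t,\beta_t$ are forms on $U$, with $\omega_t=\omega$ and $\beta_t=0$ for $t>1$. Assume that, for each compact $K\subset U$, we have $\int_K|\omega_t|\to0$ as $t\to0$ and $\int_0^1\int_K|\beta_t|\,dt<\infty$. Then $\omega=d\int_0^1\beta_t\,dt$.
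\end{lem}

\begin{proof}
Closedness gives $\pa_t\omega_t=d\beta_t$. Pair this identity with a test form supported in a chart of $U$, and integrate in $t$.
\end{proof}

The next lemma is classical (see \cite{dr} and \cite[Theorem 2.7.1]{y}). We include a proof that covers $p=\infty$ and controls supports.

\begin{lem}\label{lem_smooth}
Let $\alpha$ be a locally integrable form on $U$ such that $d\alpha$ is smooth, and let $\ep>0$. There is a smooth form $\alpha'$ with $d\alpha'=d\alpha$, supported within distance $\ep$ of $\supp\alpha$. If $\alpha$ is $L^p$ for a given $p\in[1,\infty]$, then $\alpha'$ can be chosen $L^p$.
\end{lem}

\begin{proof}
In a chart, let $\rho\ge0$ be a mollifier supported in the ball of radius $\tau$. Set
$$S\alpha=\rho*\alpha,\qquad T\alpha(x)=\int_0^1\!\!\int\rho(z)\,\iota_z\alpha(x-sz)\,dz\,ds.$$
Cartan's formula gives $\alpha-S\alpha=dT\alpha+Td\alpha$, and $T$ has norm $O(\tau)$ on $L^p$. For a smooth function $0\le\chi\le1$ with compact support in the chart, put
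$$R\alpha=\alpha-d(\chi T\alpha)=(1-\chi)\alpha+\chi S\alpha+\chi Td\alpha-d\chi\wedge T\alpha .$$
Then $dR\alpha=d\alpha$, and $R\alpha$ is smooth in the interior of $\{\chi=1\}$. If $\alpha$ is smooth near a compact set, so is $R\alpha$ for $\tau$ small. Moreover $\limsup_{\tau\to0}|R\alpha|_p\le|\alpha|_p$ when $\alpha$ is $L^p$. Indeed, the last two terms tend to $0$ in $L^p$. On $\supp\chi$, we have $S\alpha\to\alpha$ in $L^p$ if $p<\infty$, while $|S\alpha|\le(1+o(1))|\alpha|_\infty$ if $p=\infty$, by continuity of the metric.

Cover $U$ by compact sets $K_1,K_2,\dots$, with such functions $\chi_i$ equal to $1$ near $K_i$ and having locally finite supports. Apply the corresponding operators one after the other. At step $i$, take $\tau$ so small that the new form is smooth near $K_1\cup\dots\cup K_i$, that the support grows by at most $2^{-i}\ep$, and that the $L^p$ norm, if finite, grows by at most $2^{-i}$. The resulting sequence is locally stationary, and its limit is the required form.
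\end{proof}

\subsection{Two Poincar\'e lemmas}
From now on, $N$ is the exponent given by Theorem \ref{thm_contr} for $\A=\{M\}$ and $\Xi=\emptyset$. Let $r$ be the contraction at a point $q_0\in X$, extended by $r_t=Id$ for $t\ge1$. By (2), the map
$$\Phi(t,q)=(t,r_t(q))$$
is injective and locally bi-Lipschitz on $(0,\infty)\times V$. It is open by invariance of domain. By (1), it therefore maps $(0,\infty)\times(V\cap M)$ onto an open subset of $(0,\infty)\times M$. Let $J_t$ be the absolute Jacobian of $r_t:V\cap M\to M$. For $t\le1$ we have, almost everywhere,
\begin{equation}\label{eq_est}
|\pa_tr_t|\lesssim1,\qquad|dr_t|\lesssim t^{1/N},\qquad J_t\gtrsim t^{mN}.
\end{equation}
For $p$ large we pull forms back by $r_t$, as in \cite{sh,vp}. For $p$ close to $1$ we push them forward.

\begin{pro}\label{pro_large}
Let $mN^2<p\le\infty$, and let $W\subset\R^n$ be an open neighborhood of $q_0\in X$. Every closed smooth $L^p$ form $\omega$ of positive degree on $W\cap M$ has a smooth $L^p$ primitive on $V\cap M$, for some neighborhood $V$ of $q_0$.
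\end{pro}

\begin{proof}
Take $V$ such that $r_t(V)\subset W$ for all $t$, and write $r^*\omega=\omega_t+dt\wedge\beta_t$. By (\ref{eq_est}) and a change of variables, the $L^p$ norm of $|\omega|\circ r_t$ is $\lesssim t^{-mN/p}|\omega|_p$. As the degree is positive, (\ref{eq_est}) then gives
$$|\omega_t|_p\lesssim t^{1/N-mN/p}|\omega|_p,\qquad|\beta_t|_p\lesssim t^{-mN/p}|\omega|_p .$$
Since $mN/p<1/N\le1$, the first bound tends to $0$ with $t$, and the second is integrable on $(0,1)$. By Lemma \ref{lem_hom} and Minkowski's inequality, $\int_0^1\beta_t\,dt$ is an $L^p$ primitive of $\omega$. Lemma \ref{lem_smooth} provides a smooth one.
\end{proof}

For $W\subset\R^n$ open, let $\Omega_c^\bullet(W)$ be the complex of smooth forms on $M$ that vanish outside a compact subset of $W$. This compact set may meet $\delta M$. Put $\Omega^\bullet_{p,c}(W)=\Omega_c^\bullet(W)\cap\Omega_p^\bullet(M)$.

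\begin{pro}\label{pro_small}
Let $W\subset\R^n$ be an open neighborhood of $q_0\in\delta M$. There is an open neighborhood $V\subset W$ of $q_0$ such that every closed $\omega\in\Omega_c^j(V)$, $j\ge0$, is of the form $d\alpha$ with $\alpha\in\Omega_c^{j-1}(W)$. If $\omega$ is $L^p$ and $mN(1-\frac1p)<1$, then $\alpha$ can be chosen $L^p$.
\end{pro}

For $j=0$, the conclusion means that $\omega=0$.

\begin{proof}
Take $V$ such that all the $r_t(V)$ lie in one compact subset of $W$. Let $\omega$ vanish outside the compact set $K\subset V$. Pull $\omega$ back by the map $(t,q)\mapsto r_t^{-1}(q)$, which is defined and locally Lipschitz on $\Phi((0,\infty)\times(V\cap M))$. The result vanishes outside $\Phi((0,\infty)\times K)$, a closed subset of $(0,\infty)\times\R^n$. It therefore extends by zero to a locally bounded closed form $\omega_t+dt\wedge\beta_t$ on $(0,\infty)\times M$.

The sets $r_t(K)$ shrink to $q_0\notin M$. So, on each compact subset of $M$, both $\omega_t$ and $\beta_t$ vanish for $t$ small. By Lemma \ref{lem_hom}, $\alpha=\int_0^1\beta_t\,dt$ is a primitive of $\omega$. It vanishes outside a compact subset of $W$.

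The map $(t,q)\mapsto r_t^{-1}(q)$ is constant along the curves $t\mapsto\Phi(t,q)$. Hence $\beta_t=-\iota_Y\omega_t$ with $Y=(\pa_tr_t)\circ r_t^{-1}$, and so $|\beta_t|\lesssim|\omega_t|$. The singular values $\sigma_1\le\dots\le\sigma_m$ of $dr_t$ on $TM$ are bounded and have product $J_t$. Thus
$$|\omega_t|\circ r_t\le(\sigma_1\cdots\sigma_j)^{-1}|\omega|\lesssim J_t^{-1}|\omega|.$$
Changing variables and using (\ref{eq_est}), we obtain
$$|\beta_t|_p\lesssim\Big(\int_{V\cap M}J_t^{1-p}|\omega|^p\Big)^{1/p}\lesssim t^{-mN(1-1/p)}|\omega|_p .$$
Under the stated condition this is integrable on $(0,1)$, so $\alpha$ is $L^p$. In all cases, Lemma \ref{lem_smooth} with $\ep$ small completes the proof.
\end{proof}

\section{Proof of the de Rham theorems}\label{sect_proof}

\subsection{The case $p$ close to $1$}

\begin{proof}[Proof of Theorem \ref{thm_small}]
Let $p\ge1$ satisfy $mN(1-\frac1p)<1$. For $W\subset\R^n$ open, let $h^j(W)$ be the cohomology of the quotient complex $\Omega_c^\bullet(W)/\Omega^\bullet_{p,c}(W)$. We show that $h^j(W)=0$ for all $j$ and $W$. As $M$ is bounded, the case $W=\R^n$ says that the inclusion $\Omega_p^\bullet(M)\subset\Omega^\bullet(M)$ induces isomorphisms in cohomology. The classical de Rham theorem then gives the result.

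We first claim that every $q_0\in W$ has an open neighborhood $V'\subset W$ such that $h^j(V')\to h^j(W)$ is zero. If $q_0\notin\delta M$, take $V'$ disjoint from $\delta M$. The elements of $\Omega^\bullet_c(V')$ then have compact support in $M$, so the quotient complex is zero. If $q_0\in\delta M$, apply Proposition \ref{pro_small} twice, to get $V'\subset V\subset W$. A class of $h^j(V')$ is represented by some $\omega\in\Omega^j_c(V')$ for which $d\omega$ is $L^p$. There is $\alpha\in\Omega^j_{p,c}(V)$ with $d\alpha=d\omega$, and the closed form $\omega-\alpha\in\Omega_c^j(V)$ is exact in $\Omega_c^\bullet(W)$. This proves the claim.

Multiplication by a smooth compactly supported function on $\R^n$ preserves $\Omega_p^\bullet(M)$. By partitions of unity, both $\Omega^\bullet_c$ and $\Omega^\bullet_{p,c}$ therefore have the usual Mayer--Vietoris short exact sequence for compact supports. So does their quotient, and we obtain exact sequences
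$$h^j(W_1)\oplus h^j(W_2)\to h^j(W_1\cup W_2)\to h^{j+1}(W_1\cap W_2).$$

We conclude by descending induction on $j$, starting from $h^j=0$ for $j>m$. Suppose that $h^{j+1}$ vanishes on all open sets. By compactness of supports, a class of $h^j(W)$ comes from a finite union of neighborhoods $V'$ as in the claim. By the exact sequence, it is a sum of classes each of which comes from one of them. It is therefore zero.
\end{proof}

\subsection{The case where $p$ is large}

\begin{proof}[Proof of Theorem \ref{thm_large}]
Let $mN^2<p\le\infty$. We use the same sheaves as \cite{vp}. For $U$ open in $X$, let $\F^j(U)$ be the space of smooth $j$-forms $\omega$ on $U\cap M$ such that $\omega$ and $d\omega$ are $L^p$ near every point of $U$. Smooth partitions of unity of $\R^n$ show that these sheaves are fine. As $X$ is compact, $\F^j(X)=\Omega_p^j(M)$.

Let $\mathcal L(U)$ be the space of locally constant functions on $U\cap M$. The intersection of $M$ with a ball has finite volume and finitely many components. Hence $\mathcal L$ is the kernel of $d:\F^0\to\F^1$. By Proposition \ref{pro_large}, $\F^\bullet$ is a resolution of $\mathcal L$, so
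$$H_p^j(M)\simeq H^j(X;\mathcal L).$$

By the properties of the normalization recalled in section \ref{sect_ih}, a locally constant function on $\mu^{-1}(U\cap M)$ extends uniquely to a locally constant function on $\mu^{-1}(U)$. In other words, $\mathcal L=\mu_*\R_{\hat X}$. Since $\mu$ is proper with finite fibers, its higher direct images vanish. Thus $H^j(X;\mathcal L)\simeq H^j(\hat X)$, and (\ref{eq_norm}) concludes the proof.
\end{proof}

\subsection{An example}
A classical example shows that $N$ cannot be bounded in terms of $m$ and $n$. For an integer $k\ge1$, consider the horn
$$M=\{(x_1,x_2,y):x_1^2+x_2^2=y^{2k},\ 0<y<1\}.$$
It is contracted to the origin by $r_t(x_1,x_2,y)=(t^kx_1,t^kx_2,ty)$. Let $\omega$ be a closed $1$-form with nonzero period on the horizontal circles. By H\"older's inequality, the integral of $|\omega|^p$ on the circle at height $y$ is $\gtrsim y^{-k(p-1)}$, and the angular form attains this order. The generator of $H^1(M)$ therefore has an $L^p$ representative exactly when $p<1+\frac1k$. So the threshold $p_0$ of Theorem \ref{thm_small} must tend to $1$, and $N$ to infinity, as $k$ grows.

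\end{document}
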